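\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Circle Arrangements and 4-Chromatic Planar Graphs:\\ Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chiu, Felsner, Scheucher, Schr\"oder, Steiner and Vogtenhuber (2022) proved that the graph of a simple arrangement of $n$ pairwise intersecting pseudocircles has fractional chromatic number at most $3+\frac{6}{3n-2}$. They also proved that infinitely many $4$-edge-critical $4$-regular planar graphs have fractional chromatic number~$3$, which refutes a conjecture of Gimbel, K\"undgen, Li and Thomassen.

We give short, self-contained proofs of both theorems. The first needs neither the Sweeping Theorem nor linear programming duality. The second needs neither a computer nor Koester's theorem on crowning.

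The same authors derived the $3$-colorability of $\triangle$-saturated arrangements from the Four Color Theorem. We show that these two statements are equivalent.
\end{abstract}

\section{Introduction}

By an \emph{arrangement of pseudocircles} we mean a finite set of simple closed curves on the sphere, any two of which are disjoint or cross at exactly two points. It is \emph{simple} if no point lies on three curves, and \emph{intersecting} if no two curves are disjoint. The crossings and the arcs between consecutive crossings are the vertices and edges of the \emph{arrangement graph}. For a simple arrangement this is a $4$-regular plane graph, possibly with parallel edges.

The \emph{fractional chromatic number} $\chi_f(G)$ is the infimum of $m/b$ over all lists of $m$ independent sets that cover every vertex of $G$ at least $b$ times. It is at least $3$ if $G$ contains a triangle. A graph is \emph{$4$-edge-critical} if it is not $3$-colorable but becomes $3$-colorable when any one edge is deleted.

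Koester~\cite{K85} found a simple arrangement of circles whose graph needs four colors. Infinite families of $4$-edge-critical $4$-regular planar graphs were later built by Koester~\cite{K90}, with his \emph{crowning} operation, and by Dobrynin and Mel'nikov~\cite{DM}. Great-circles are expected to behave differently.

\begin{conjecture}[Felsner, Hurtado, Noy and Streinu~\cite{FHNS}]\label{conj}
Three colors suffice for the graph of any simple arrangement of great-circles.
\end{conjecture}

Chiu et al.~\cite{C+} obtained several results around this conjecture, without designating one as their main theorem. We reprove, at full strength, their general bound for intersecting arrangements and their construction of critical planar graphs.

\paragraph{Results and outline.}
In Section~\ref{sec:frac} we prove the bound $\chi_f\le 3+\frac{6}{3n-2}$. The difficult step is to $3$-color what remains when the vertices of one pseudocircle are deleted. In~\cite{C+} this rests on the Sweeping Theorem of Snoeyink and Hershberger~\cite{SH}. Another proof of that theorem is given by Dalal et al.~\cite{DGRR}, and a direct proof of a version for lenses by Alves Radtke et al.~\cite{A+}. We replace sweeping by a short induction along a cycle (Lemma~\ref{lem:disc}). The independent sets used afterwards are those of~\cite{C+}, but a direct count takes the place of weightings, expectations and duality.

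Gimbel, K\"undgen, Li and Thomassen~\cite{GKLT} conjectured that $\chi_f>3$ for all $4$-chromatic planar graphs. The infinite family of counterexamples in~\cite{C+} starts from an $18$-vertex graph whose properties were established by computer, and it grows by crowning, for which Koester's criticality theorem is cited. In Section~\ref{sec:crit} we describe an $18$-vertex graph that can be checked by hand in half a page, and we enlarge it three vertices at a time. Sections~\ref{sec:frac} and~\ref{sec:crit} use only textbook facts.

An arrangement is \emph{$\triangle$-saturated} if each edge borders exactly one triangular face. In~\cite{C+} such arrangements are $3$-colored in a few lines by means of the Four Color Theorem. We do not simplify that argument. Instead, Section~\ref{sec:sat} shows that any proof of this statement also proves the Four Color Theorem. The corona construction of~\cite{C+} is not treated here.

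\section{Fractional colorings of intersecting arrangements}\label{sec:frac}

\begin{theorem}[{\cite[Section~4]{C+}}]\label{thm:frac}
The graph $G$ of a simple intersecting arrangement of $n\ge2$ pseudocircles satisfies $\chi_f(G)\le 3+\frac{6}{3n-2}$.
\end{theorem}

Since $G$ has $v=n(n-1)$ vertices, this also gives $\chi_f(G)\le 3+2/\sqrt v+o(1/\sqrt v)$.

We prepare the proof with a lemma, which says that a region without convex corners contains a pseudocircle. It was suggested by the Pestov--Ionin theorem, by which a smooth Jordan curve encloses one of its osculating circles.

\begin{lemma}\label{lem:disc}
Let $\Gamma$ be a cycle in the graph of a simple arrangement, and let $D$ be a closed disc bounded by $\Gamma$. If at every vertex of $\Gamma$ at least three of the four edges lie in $D$, then $D$ contains a whole pseudocircle.
\end{lemma}

\begin{proof}
Assume that it does not. For an edge $e$ of $\Gamma$, follow the pseudocircle through $e$ in both directions for as long as it stays in $D$. This gives a path $A_e$ whose ends are two distinct vertices of $\Gamma$. Two different paths of this kind are disjoint or lie on different pseudocircles. Hence they share no edge and have at most two common points. We prove by induction on $k\ge1$:
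\begin{equation}\tag{$*$}
\text{every path $P=v_0\dots v_k$ in $\Gamma$ has an edge $e$ such that $A_e$ has no end on $P$.}
\end{equation}
This is absurd when $P$ contains all vertices of $\Gamma$.

Let $k=1$, let $e$ be the edge of $P$, and let $v$ be one of its vertices. Either the edge opposite to $e$ at $v$ belongs to $\Gamma$, or the two edges of $\Gamma$ at $v$ are consecutive around $v$. In the second case the other two edges lie on the same side of $\Gamma$, and hence in $D$. In both cases $A_e$ continues beyond~$v$.

Let $k\ge2$ and suppose that $(*)$ fails for $P$. Induction for $v_1\dots v_k$ gives an edge $f=v_jv_{j+1}$ with $j\ge1$. As $A_f$ has an end on $P$, this end is $v_0$. Induction for $v_0\dots v_j$ gives an edge $e$. Then $A_e$ has an end $v_c$ with $c>j$, and we take $c$ minimal. The other end $p$ of $A_e$ and the other end $q$ of $A_f$ both lie outside $v_0\dots v_c$. Moreover $A_e\ne A_f$, since only $A_f$ ends at $v_0$.

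Let $x$ and $y$ be the midpoints of $e$ and $f$. Going around $\Gamma$ we meet $v_0,x,y,v_c$ in this order, and only then $p$ and $q$. Two curves in a disc must meet if their ends alternate on its boundary. Therefore
\[
A_e[x,v_c]\text{ meets }A_f[y,v_0],\qquad
A_e[x,v_c]\text{ meets }A_f[y,q],\qquad
A_e[x,p]\text{ meets }A_f[y,v_0].
\]
The two halves of $A_e$ share only $x\notin A_f$, and the two halves of $A_f$ share only $y\notin A_e$. So we have found three distinct common points of $A_e$ and $A_f$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
Fix a pseudocircle $C$ and let $V_C$ be its vertex set.

\smallskip\noindent\textbf{Claim 1.} \emph{The graph $G-V_C$ is $3$-colorable.}

Otherwise take a minimal subgraph $K$ of $G-V_C$ that is not $3$-colorable. It is $2$-connected and has minimum degree at least $3$. The curve $C$ lies in one face of $K$, and this face is bounded by a cycle. The complement of the face is a closed disc containing $K$. By Lemma~\ref{lem:disc} it contains a pseudocircle, which is then disjoint from $C$. This contradiction proves the claim.

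\smallskip
Put the $2n-2$ vertices of $C$ alternately into sets $B_1$ and $B_2$.

\smallskip\noindent\textbf{Claim 2.} \emph{The sets $B_1$ and $B_2$ are independent.}

Let $uw$ be an edge of another pseudocircle with $u,w\in V_C$. Together with an arc of $C$ from $u$ to $w$ it forms a simple closed curve. Each of the remaining pseudocircles crosses this curve an even number of times, and only on the arc. So the arc has an even number of inner vertices, and $u$ and $w$ lie in different sets. This proves the claim.

\smallskip
By Claim~1, partition the vertices strictly inside $C$ into independent sets $S_1,S_2,S_3$, and those strictly outside into independent sets $T_1,T_2,T_3$. By Claim~2, the $18$ sets
\[
S_i\cup T_j\cup\{v\in B_k: v\text{ has no neighbor in }S_i\cup T_j\},
\qquad i,j\in\{1,2,3\},\ k\in\{1,2\},
\]
are independent. A vertex off $C$ lies in $6$ of them. A vertex on $C$ has at most one neighbor strictly on each side, so it lies in at least $2\cdot2=4$ of them.

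Now let $C$ range over the arrangement. We obtain $18n$ independent sets. Every vertex is on two pseudocircles, so it is covered at least $6(n-2)+4\cdot2=6n-4$ times. Hence $\chi_f(G)\le\frac{18n}{6n-4}=3+\frac6{3n-2}$.
\end{proof}

\section{Critical planar graphs with fractional chromatic number 3}\label{sec:crit}

\begin{theorem}[{cf.\ \cite[Section~5]{C+}}]\label{thm:crit}
For every $m\ge0$ there is a $4$-edge-critical $4$-regular planar graph on $18+3m$ vertices with $\chi_f=3$.
\end{theorem}

We begin with $m=0$. For $j\in\ZZ_3$, let \emph{block} $j$ consist of a path $p_jq_jr_js_j$, a vertex $h_j$ adjacent to all four vertices of the path, and a vertex $t_j$ adjacent to $p_j$ and $s_j$. Join the blocks by the edges $r_jq_{j+1}$, $s_jp_{j+1}$ and $t_jt_{j+1}$, and call the result $G_0$. Three copies of the following picture, placed side by side around a cylinder, show that $G_0$ is $4$-regular and planar, and that $t_0t_1t_2$ bounds a face.

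\begin{center}
\begin{minipage}{4.2cm}
\begin{verbatim}
--- q ----- r ---
    | \   / |
    |   h   |
    | /   \ |
--- p       s ---
      \   /
------- t -------
\end{verbatim}
\end{minipage}
\end{center}

The graph has the rotation $j\mapsto j+1$. It also has the reflection that sends $j$ to $-j$ and exchanges $p$ with $s$ and $q$ with $r$. We do not claim that $G_0$ is new. It is presumably the graph that was found by computer in~\cite{C+}.

\begin{lemma}\label{lem:base}
The graph $G_0$ is $4$-edge-critical and $\chi_f(G_0)=3$.
\end{lemma}

\begin{proof}
Suppose that $G_0$ is properly $3$-colored. The path in block $j$ alternates between the two colors not used on $h_j$. So $p_j$ has the color of $r_j$, and $s_j$ has the color of $q_j$. The edges $q_jr_j$, $r_jq_{j+1}$ and $s_jp_{j+1}$ now show that the triples $\{q_0,q_1,q_2\}$ and $\{r_0,r_1,r_2\}$ have no color in common. Thus one of the triples is monochromatic. Its color occurs on a neighbor of every $t_j$, which leaves only two colors for the triangle $t_0t_1t_2$. Hence $G_0$ is not $3$-colorable.

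The set $\{h_0,t_0,q_1,s_1,q_2,s_2\}$ is independent, and so is its reflection $\{h_0,t_0,p_1,r_1,p_2,r_2\}$. The six rotations of these two sets cover every vertex twice. As $G_0$ contains a triangle, $\chi_f(G_0)=3$.

For criticality, color $(p,q,r,s,h,t)$ by $(1,0,1,0,2,2)$ in block~$1$ and by $(2,0,2,0,1,1)$ in block~$2$. This is proper so far. Each row below completes the coloring with exactly one monochromatic edge.
\[
\begin{array}{l|cccccc|c}
 &p_0&q_0&r_0&s_0&h_0&t_0&\text{monochromatic edge}\\\hline
\text{colors of neighbors in blocks }1,2&0&2&0&1&-&1,2&\\\hline
 &1&0&1&0&2&2&t_0t_1\\
 &1&0&1&0&2&0&s_0t_0\\
 &1&0&1&2&2&0&s_0h_0\\
 &1&0&1&2&0&0&q_0h_0\\
 &1&2&1&2&0&0&r_2q_0\\
 &2&1&1&2&0&0&q_0r_0\\
 &2&1&2&2&0&0&r_0s_0\\
 &2&1&2&1&0&0&s_0p_1
\end{array}
\]
Up to rotation and reflection, every edge of $G_0$ is one of these eight.
\end{proof}

Most rows arise from their predecessor by recoloring one end of the monochromatic edge, a device that also appears in \cite[Section~3.2]{C+}. The next operation does the job that crowning does in~\cite{C+}. We make no claim of novelty for the operation itself.

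\begin{lemma}\label{lem:step}
Let $G$ be a $4$-edge-critical plane graph with $\chi_f(G)=3$ and a triangular face $u_1u_2u_3$. Obtain $G'$ by subdividing the side opposite to $u_i$ with a vertex $w_i$, for $i=1,2,3$, and drawing the triangle $w_1w_2w_3$ inside the face. Then $G'$ is $4$-edge-critical and $\chi_f(G')=3$.
\end{lemma}

\begin{proof}
Fixing the old vertices and sending $w_i$ to $u_i$ defines a homomorphism $G'\to G$. Independent sets pull back under this map, so $\chi_f(G')\le3$, and the new triangle gives equality. For an edge $e$ of $G$ outside the triangle $u_1u_2u_3$, a $3$-coloring of $G-e$ pulls back to one of $G'-e$.

Let $\{i,j,k\}=\{1,2,3\}$. Both $u_i$ and $w_i$ form a triangle with the edge $w_jw_k$, so they agree in every $3$-coloring of $G'$. Such a coloring would therefore restrict to a proper coloring of $G$. Hence $G'$ is not $3$-colorable.

It remains to treat the new edges. A $3$-coloring of $G-u_iu_j$ gives $u_i$ and $u_j$ the same color, so we may assume that $(u_i,u_j,u_k)$ is colored $(0,0,1)$. If we color $(w_i,w_j,w_k)$ by $(2,2,1)$, then only $w_iw_j$ is monochromatic. If we use $(0,2,1)$, then only $w_iu_j$ is. As $i,j,k$ vary, this covers all nine new edges.
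\end{proof}

The operation in Lemma~\ref{lem:step} preserves planarity and $4$-regularity, adds three vertices, and creates a new triangular face. Applying it $m$ times to $G_0$ proves Theorem~\ref{thm:crit}.

\section{$\triangle$-saturated arrangements and the Four Color Theorem}\label{sec:sat}

This section is not needed for the proofs above. It gives a converse to the deduction in \cite[Section~2.1]{C+}.

\begin{proposition}\label{prop:4ct}
From a simple plane triangulation $T$ one can construct a simple $\triangle$-saturated arrangement such that every $3$-coloring of the arrangement yields a $4$-coloring of $T$.
\end{proposition}

We use two small arrangements $\mathcal F_3$ and $\mathcal F_4$. For $\mathcal F_k$, take $k$ unit circles centered at the corners of a tiny regular $k$-gon. Add one more circle, concentric with the $k$-gon, that passes just inside the $k$ outermost crossings. The outer face has one side on each unit circle. A bounded face is a triangle if it lies inside an even number of circles, and a quadrilateral or pentagon otherwise. The faces next to the outer edges are quadrilaterals.

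\begin{proof}
We first extend $T$ to a simple plane graph $H$ whose faces are divided into \emph{gaps} and \emph{slots}, such that
\begin{enumerate}
\item[(i)] every edge lies between a gap and a slot;
\item[(ii)] gaps are triangles, and slots are triangles or quadrilaterals;
\item[(iii)] no two vertices lie on two common slots.
\end{enumerate}
On one side of each edge of $T$ attach a thin triangle with a new vertex. These triangles are gaps and all other faces are slots. Suppose that a slot $v_1\dots v_\ell$ has $\ell\ge5$. By planarity one of $v_1v_3$ and $v_2v_4$ is not an edge, say $v_1v_3$. Insert a gap $v_1xv_3$, with $x$ new, that leaves the slots $v_1v_2v_3x$ and $v_1v_3\dots v_\ell$. Repeat until (ii) holds.

Finally, draw a new $4$-cycle in each quadrilateral slot and join it to the boundary as in an antiprism. The four triangles with a side on the new cycle are gaps, and the other five new faces are slots. The quadrilateral slots are now chordless and pairwise vertex-disjoint. So two vertices on two common slots would be joined by an edge lying on both, contrary to~(i). This gives (iii).

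Next draw the medial graph of $H$: in every corner of every face, join the midpoints of the two sides. In each slot of size $k$, replace the medial $k$-gon by a copy of $\mathcal F_k$ whose outer face is bounded by this $k$-gon, and then delete the $k$ outer edges. Each unit circle becomes an arc associated with one corner of the slot. For a vertex $u$ of $H$, the arcs of the slot corners at $u$ and the medial edges of the gap corners at $u$ form a simple closed curve $C_u$. At the midpoint of an edge $uv$, the two medial edges in the gap take the places of the two deleted edges, so $C_u$ and $C_v$ cross there.

Consider the curves $C_u$ together with the additional circles of all the copies. Every crossing belongs to exactly one copy. By (iii), two curves share at most one copy, and there they cross twice. So we have a simple arrangement. Its triangles are the medial triangles in the gaps and the bounded triangles of the copies. Indeed, the only other new faces are those around the vertices of $H$, and they have at least four sides. Each edge borders exactly one of these triangles, so the arrangement is $\triangle$-saturated.

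Suppose that it is properly colored with the three nonzero elements of $\ZZ_2^2$. The colors on each triangle then sum to zero. Label each edge of $H$ with the color of its midpoint. The labels around a gap sum to zero. So do the labels around a slot, because the bounded triangles of its copy contain each outer vertex once and each other vertex twice. Thus the labels sum to zero on every cycle of $H$. As in Tait's classical argument, there is a map $\varphi\colon V(H)\to\ZZ_2^2$ such that each edge $uv$ has the label $\varphi(u)+\varphi(v)$. The labels are nonzero, so $\varphi$ is a proper $4$-coloring of $H\supseteq T$.
\end{proof}

\section{Discussion}

The arrangements in Proposition~\ref{prop:4ct} contain many disjoint pairs of curves. The proposition therefore leaves room for an elementary proof that \emph{intersecting} $\triangle$-saturated arrangements are $3$-colorable. We have not found one.

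Nothing here settles Conjecture~\ref{conj}. Lemma~\ref{lem:disc} provides $3$-colorings on the two sides of a great-circle, and the remaining problem is to choose them so that they extend across it.

\end{document}
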